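\documentclass[11pt, a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}

\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}

\newcommand{\ud}{\, \mathrm{d}}

\title[Joris's theorem in Denjoy-Carleman classes]{A short proof of Joris's theorem in Denjoy-Carleman classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of V. Thilliez states that a function of one real variable belongs to a Denjoy-Carleman class $\mathcal{C}_M$ of moderate growth whenever two of its powers with coprime exponents do. We give a short, self-contained proof. A single application of the residue theorem bounds the $k$-th derivative of $f$, at any point where $f\neq 0$, in terms of the derivatives of $f^m$ and $f^{m+1}$ of order less than $2m(m+1)k$ at the same point. Taylor's formula then takes care of the zeros of $f$. The $\mathcal{C}^\infty$ theorem of H. Joris is not assumed, and is obtained along the way.
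\end{abstract}

\maketitle

\section*{Introduction}
A function can be very irregular although one of its powers is smooth. Two powers carry much more information: H. Joris \cite{Jor} showed in 1982 that $f:\mathbb{R}\to\mathbb{R}$ is of class $\mathcal{C}^\infty$ if $f^p$ and $f^q$ are, for coprime positive integers $p$ and $q$. The complex-valued case can be found in \cite{DKP}. I. Amemiya and K. Masuda \cite{AM} later deduced Joris's theorem from a lemma on rings of formal power series, and the MathOverflow contributor ``fedja'' \cite{Fed} found a quantitative proof by holomorphic approximation.

Building on the latter proof, V. Thilliez \cite{Thi} extended the theorem to the Denjoy-Carleman classes $\mathcal{C}_M$ whose weight sequence has moderate growth. D. N. Nenning, A. Rainer and G. Schindl \cite{NRS1, NRS2} then adapted his method to more general classes and to all dimensions. As far as we know, all existing proofs of Thilliez's theorem follow one scheme. Dynkin's almost analytic extensions \cite{Dy} and a first $\bar\partial$-problem provide holomorphic approximants of two consecutive powers of $f$. Their quotient is regularized, and is made holomorphic by a second $\bar\partial$-problem, which requires a delicate $L^2$ estimate. The regularity of $f$ is finally recovered from the three-lines theorem and a dyadic series.\\

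The purpose of this note is to prove Thilliez's theorem without any of these steps. We work at one point at a time, with the Taylor polynomials $P$ and $Q$ of $f^m$ and $f^{m+1}$ at that point. The $k$-th Taylor coefficient of $f$ turns out to be twice an average of $Q(z)/(z^kP(z))$ over a lemniscate $\vert z\vert^{2mk}=r\vert P(z)\vert$, and on this curve the function being averaged is bounded by $4$. The only tools from complex analysis are the maximum principle and the residue theorem.\\

Section \ref{classes} fixes the notation. In Section \ref{statement}, we state the theorem and indicate what is borrowed from earlier work. Section \ref{prep} contains two lemmas, one on formal power series and one on the zeros of $f$. They are put together in Section \ref{final}.

\section{Denjoy-Carleman classes}\label{classes}
\subsection{Weight sequences}
We follow the conventions of \cite{Thi}. A \emph{weight sequence} is an increasing, logarithmically convex sequence $M=(M_j)_{j\geq 0}$ with $M_0=1$ and $M_j^{1/j}\to\infty$. Since $j\mapsto \ln M_j$ is convex and vanishes at $0$, we have $M_iM_j\leq M_{i+j}$ for all $i,j$, and
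\begin{equation}\label{logc}
M_j\leq M_N^{j/N}\quad\text{for } N\geq 1 \text{ and } 0\leq j\leq N.
\end{equation}
The sequence has \emph{moderate growth} if there is $A\geq 1$ such that $M_{i+j}\leq A^{i+j}M_iM_j$ for all $i,j$. Given an integer $\nu\geq 1$, we then have $M_{ik}\leq A^{\nu k}M_{(i-1)k}M_k$ for $1\leq i\leq \nu$, and therefore
\begin{equation}\label{modg}
M_{\nu k}^{1/\nu}\leq A^{\nu k}M_k\quad\text{for all } k\geq 0.
\end{equation}

\subsection{Classes of germs}
The class $\mathcal{C}_M(\mathbb{R}^n,0)$ consists of the germs at $0$ of complex-valued $\mathcal{C}^\infty$ functions $f$ for which there are a neighborhood of $0$ and constants $C,\sigma>0$ such that, on this neighborhood,
\begin{equation*}
\vert\partial^Jf\vert\leq C\sigma^j j!M_j\quad\text{for every } j\geq 0 \text{ and every multi-index } J \text{ of length } j.
\end{equation*}
It is an algebra, by the Leibniz formula and the inequality $M_iM_j\leq M_{i+j}$.

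\section{Functions with two ultradifferentiable powers}\label{statement}
\subsection{Thilliez's theorem}
The result to be proved is \cite[Theorem 2.2.1]{Thi}.

\begin{thm}\label{main}
Let $M$ be a weight sequence of moderate growth, let $p$ and $q$ be coprime positive integers, and let $f$ be the germ at $0\in\mathbb{R}$ of a complex-valued function. If $f^p$ and $f^q$ belong to $\mathcal{C}_M(\mathbb{R},0)$, then so does $f$.
\end{thm}

No regularity of $f$ itself is assumed, and the class may or may not be quasianalytic. Neither the second power nor the moderate growth assumption can be dispensed with; see \cite[Proposition 2.1.1 and Remark 2.2.3]{Thi}.

The constants in our proof are explicit, so that it also gives the statement in several variables. This is due to Thilliez \cite[Corollary 2.2.5]{Thi} for non-quasianalytic classes, and to Nenning, Rainer and Schindl \cite{NRS2} in general.

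\begin{cor}\label{several}
Theorem \ref{main} holds with $\mathbb{R}^n$ in place of $\mathbb{R}$.
\end{cor}

\subsection{Relation to earlier proofs}
We keep two ideas from \cite{Fed, Thi}: the use of consecutive powers, and the observation that if $Q^m$ is close to $P^{m+1}$, then $Q$ is much smaller than $P$ on a suitable low level set of $\vert P\vert$ (compare \cite[Lemma 4.2.1]{Thi}). Arguing with the formal Taylor series of $f$ at the points where $f$ is known to be smooth is the idea of \cite{AM}. The distinction between flat and non-flat zeros in Lemma \ref{zeros} goes back to \cite{Jor, AM}; see the account in \cite[Appendix A]{KMW}. The ingredient that we have not found elsewhere is the estimate of Lemma \ref{coeff}, with its proof by the identity \eqref{residue}. The computation behind this identity is akin to the classical proof of Lagrange's inversion formula by contour integration.

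\section{Preparations}\label{prep}
\subsection{An estimate for formal power series}
We write $D$ for the open unit disk in $\mathbb{C}$.

\begin{lem}\label{coeff}
Let $m$ and $k$ be positive integers and put $N=2m(m+1)k$. Let $F=\sum_{j\geq 0}a_jz^j$ be a formal power series with complex coefficients and $a_0\neq 0$. Suppose that, for $0\leq j<N$, the coefficients of $z^j$ in $F^m$ and in $F^{m+1}$ have modulus at most $2^{-j-1}$. Then $\vert a_k\vert\leq 8$.
\end{lem}

\begin{proof}
Let $P$ and $Q$ be the polynomials of degree less than $N$ such that $P\equiv F^m$ and $Q\equiv F^{m+1}$ modulo $z^N$. Then $P(0)\neq 0$, and we have $\vert P\vert<1$ and $\vert Q\vert<1$ on $\overline{D}$. The polynomial $Q^m-P^{m+1}$ is divisible by $z^N$, so the maximum principle gives
\begin{equation}\label{schwarz}
\vert Q^m-P^{m+1}\vert\leq 2\vert z\vert^N\quad\text{on }\overline{D}.
\end{equation}

Put $L=2mk$, so that $N=(m+1)L$, and consider the non-constant rational function $w=z^L/P$. As $w'$ has finitely many zeros, we can choose $r\in[\frac34,1]$ such that $w'\neq 0$ wherever $\vert w\vert=r$. Set
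\begin{equation*}
U=\{z\in D:\vert z\vert^L<r\vert P(z)\vert\}\quad\text{and}\quad \Gamma=\partial U.
\end{equation*}
The open set $U$ contains $0$. On $\overline{U}$ we have $\vert z\vert^L\leq r\vert P(z)\vert$, which forces $\vert z\vert<1$ and, since $P(0)\neq 0$, also $P(z)\neq 0$. Thus $w$ is holomorphic near $\overline{U}$, its only zero is the origin, with multiplicity $L$, and $\vert w\vert=r$ on $\Gamma$. Near each point of $\Gamma$, the function $w$ is a conformal coordinate in which $U$ is given by $\vert w\vert<r$. Consequently, $\Gamma$ is a finite union of smooth closed curves, and $\arg w$ increases along $\Gamma$ when it is oriented as the boundary of $U$. In other words,
\begin{equation*}
\mathrm{d}\mu=\frac{1}{2\pi i}\,\frac{\mathrm{d}w}{w}=\frac{1}{2\pi i}\left(L-\frac{zP'}{P}\right)\frac{\mathrm{d}z}{z}
\end{equation*}
is a \emph{positive} measure on $\Gamma$. By the residue theorem, its total mass is $L$.

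We integrate $Q/(z^kP)$ against $\mu$. The only possible pole in $\overline{U}$ is the origin, so the integral is the coefficient of $z^k$ in the Taylor series of $(Q/P)(L-zP'/P)$. Since $a_0\neq 0$, we have $Q/P\equiv F$ and $zP'/P\equiv mzF'/F$ modulo $z^N$. This Taylor series is therefore congruent to $LF-mzF'$ modulo $z^N$. As $k<N$, we get
\begin{equation}\label{residue}
\int_\Gamma\frac{Q}{z^kP}\ud\mu=(L-mk)\,a_k=\frac{L}{2}\,a_k.
\end{equation}

On $\Gamma$ we have $\vert z\vert^N=(r\vert P\vert)^{m+1}\leq\vert P\vert^{m+1}$, so \eqref{schwarz} yields $\vert Q\vert^m\leq 3\vert P\vert^{m+1}$. Hence
\begin{equation*}
\left\vert\frac{Q}{P}\right\vert^m\leq 3\vert P\vert=\frac{3}{r}\vert z\vert^{2mk}\leq 4\vert z\vert^{mk}\quad\text{on }\Gamma.
\end{equation*}
The integrand in \eqref{residue} thus has modulus at most $4$, and $\frac{L}{2}\vert a_k\vert\leq 4L$.
\end{proof}

\subsection{Extension across the zeros}
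Let $I\subset\mathbb{R}$ be an open interval, let $m$ be a positive integer, and let $f:I\to\mathbb{C}$ be a function such that $g=f^m$ and $h=f^{m+1}$ are of class $\mathcal{C}^\infty$. The set $V=\{x\in I: g(x)\neq 0\}$ is open, and $f=h/g$ is of class $\mathcal{C}^\infty$ on $V$.

\begin{lem}\label{zeros}
In this situation, suppose that for every $k\geq 0$ there is a constant $B_k\geq 0$ such that $\vert f^{(k)}\vert\leq B_k$ on $V$. Then $f$ is of class $\mathcal{C}^\infty$ on $I$, and the same bounds hold on $I$.
\end{lem}

\begin{proof}
Let $Z$ be the set of points at which $g$ and all its derivatives vanish. It is closed in $I$.

Suppose first that $a$ is a zero of $g$ outside $Z$. Then $g(x)=(x-a)^dg_1(x)$ with $d\geq 1$, $g_1$ smooth and $g_1(a)\neq 0$. Since $\vert h\vert=\vert g\vert^{1+1/m}=o(\vert x-a\vert^d)$, we also have $h(x)=(x-a)^dh_1(x)$ with $h_1$ smooth and $h_1(a)=0$. Hence $f=h_1/g_1$ in a neighborhood of $a$, the point $a$ included. As $a$ is an isolated zero of $g$, the bounds hold at $a$ by continuity. So $f$ is smooth on $I\setminus Z$, and $\vert f^{(k)}\vert\leq B_k$ there.

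Define $f_k=f^{(k)}$ on $I\setminus Z$ and $f_k=0$ on $Z$; in particular, $f_0=f$. We claim that
\begin{equation}\label{quad}
\vert f_k(x)\vert\leq B_{k+2}\vert x-b\vert^2\quad\text{for all } x\in I,\ b\in Z \text{ and } k\geq 0.
\end{equation}
We may assume that $x\notin Z$ and, by symmetry, that $b<x$. Let $a$ be the largest element of $Z\cap[b,x]$. Every derivative of $f$ is Lipschitz on $(a,x]$, and so has a limit at $a$. Moreover, $\vert f(t)\vert=\vert g(t)\vert^{1/m}=O(\vert t-a\vert^l)$ for every $l$. The restriction of $f$ to $[a,x]$ is therefore smooth, with zero Taylor series at $a$. Taylor's formula for $f^{(k)}$ gives $\vert f^{(k)}(x)\vert\leq B_{k+2}(x-a)^2$, which proves \eqref{quad}.

By \eqref{quad}, each $f_k$ is differentiable at the points of $Z$, with derivative $0$. Thus $f_k'=f_{k+1}$ on the whole of $I$, and the lemma follows.
\end{proof}

\section{Proof of the theorem}\label{final}
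\subsection{Reduction to consecutive powers}\label{reduction}
Let $f$, $p$ and $q$ be as in Theorem \ref{main}. Choose positive integers $\alpha$ and $\beta$ with $\alpha p-\beta q=1$, and put $m=\beta q$. The germs $g=f^m=(f^q)^\beta$ and $h=f^{m+1}=(f^p)^\alpha$ belong to the algebra $\mathcal{C}_M(\mathbb{R},0)$. After multiplying $f$ by a small positive constant, we may assume that there are an open interval $I$ containing $0$ and a number $\sigma>0$ such that
\begin{equation}\label{normal}
\max\big(\vert g^{(j)}\vert,\vert h^{(j)}\vert\big)\leq\tfrac12\,\sigma^jj!M_j\quad\text{on } I, \text{ for all } j\geq 0.
\end{equation}

\subsection{Estimate of the derivatives}
The next statement does not involve any weight sequence.

\begin{prop}\label{estimate}
Let $m$ be a positive integer and put $\nu=2m(m+1)$. Let $f$ be a complex-valued function on an open interval $I$ such that $g=f^m$ and $h=f^{m+1}$ are of class $\mathcal{C}^\infty$. Suppose that for each $N\geq 1$ there is a number $R_N>0$ such that
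\begin{equation}\label{hyp}
\max\big(\vert g^{(j)}\vert,\vert h^{(j)}\vert\big)\leq\tfrac12\, j!R_N^j\quad\text{on } I, \text{ for } 0\leq j<N.
\end{equation}
Then $f$ is of class $\mathcal{C}^\infty$, and $\vert f^{(k)}\vert\leq 8\,k!\,(2R_{\nu k})^k$ on $I$ for every $k\geq 1$.
\end{prop}

\begin{proof}
Fix $k\geq 1$ and a point $x$ with $f(x)\neq 0$, so that $f$ is smooth near $x$. Put $\rho=1/(2R_{\nu k})$, and let $F$ be the Taylor series of $t\mapsto f(x+\rho t)$ at $t=0$. The coefficients of $z^j$ in $F^m$ and $F^{m+1}$ are $\rho^jg^{(j)}(x)/j!$ and $\rho^jh^{(j)}(x)/j!$. By \eqref{hyp}, they have modulus at most $2^{-j-1}$ for $j<\nu k$. Lemma \ref{coeff} gives $\rho^k\vert f^{(k)}(x)\vert/k!\leq 8$, which is the required bound at $x$. Since we also have $\vert f\vert\leq 1$, Lemma \ref{zeros} completes the proof.
\end{proof}

\subsection{End of the proof}
By \eqref{logc} and \eqref{normal}, condition \eqref{hyp} holds with $R_N=\sigma M_N^{1/N}$. Proposition \ref{estimate} shows that $f$ is of class $\mathcal{C}^\infty$ on $I$ and, together with \eqref{modg}, that
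\begin{equation}\label{conclusion}
\vert f^{(k)}\vert\leq 8\,(2\sigma)^kk!\,M_{\nu k}^{1/\nu}\leq 8\,(2A^\nu\sigma)^kk!M_k\quad\text{on } I
\end{equation}
for all $k\geq 1$. This also holds for $k=0$, because $\vert f\vert\leq 1$. Hence $f\in\mathcal{C}_M(\mathbb{R},0)$, and Theorem \ref{main} is proved. \qed

\begin{rem}
Moderate growth is used only for the second inequality in \eqref{conclusion}. For an arbitrary weight sequence, the first one shows that $f$ belongs to the class defined by the sequence $(M_{\nu k}^{1/\nu})_{k\geq 0}$.
\end{rem}

\begin{rem}\label{joris}
If $f^m$ and $f^{m+1}$ are merely of class $\mathcal{C}^\infty$, then on any relatively compact subinterval a small multiple of $f$ satisfies \eqref{hyp} for suitable numbers $R_N$. Proposition \ref{estimate} therefore contains Joris's theorem.
\end{rem}

\subsection{Several variables}
To prove Corollary \ref{several}, we use restriction to lines and polarization, as in \cite{NRS2}. Arguing as in Section \ref{reduction}, we may assume that, on an open ball $B$ centered at $0$, all partial derivatives of order $j$ of $f^m$ and $f^{m+1}$ are bounded by $\frac12\sigma^jj!M_j$. Boman's theorem \cite{Bom} states that a function on an open subset of $\mathbb{R}^n$ is of class $\mathcal{C}^\infty$ if its composition with every $\mathcal{C}^\infty$ curve in that set is. By Remark \ref{joris}, it follows that $f$ is smooth on $B$.

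For $x\in B$ and $v\in\mathbb{R}^n$ with $\vert v_1\vert+\cdots+\vert v_n\vert\leq 1$, the function $t\mapsto f(x+tv)$ satisfies \eqref{normal} near $t=0$. So \eqref{conclusion} gives $\vert\partial_v^kf(x)\vert\leq 8\tau^kk!M_k$, with $\tau=2A^\nu\sigma$. If $u_1,\ldots,u_k$ are vectors of the standard basis, the polarization identity
\begin{equation*}
\partial_{u_1}\cdots\partial_{u_k}f=\frac{k^k}{2^kk!}\sum_{\varepsilon\in\{-1,1\}^k}\varepsilon_1\cdots\varepsilon_k\,\partial_{v(\varepsilon)}^kf,\qquad v(\varepsilon)=\frac1k\sum_{i=1}^k\varepsilon_iu_i,
\end{equation*}
and the inequality $k^k\leq e^kk!$ then show that $\vert\partial_{u_1}\cdots\partial_{u_k}f\vert\leq 8(e\tau)^kk!M_k$ on $B$. Thus $f\in\mathcal{C}_M(\mathbb{R}^n,0)$. \qed

\end{document}
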